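\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Gh}{\hat{G}}
\newcommand{\bt}{\tilde{\beta}}
\newcommand{\n}{{(n)}}
\newcommand{\m}{{(m)}}
\renewcommand{\epsilon}{\varepsilon}

\title{Representations of the Vertex Reinforced Jump Process:
short proofs, and uniqueness on $\Z^d$ for every $W$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ways of writing the Vertex Reinforced Jump Process (VRJP) as a
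mixture of Markov processes. In \cite{Ger}, Gerard found a form shared by all
such representations. He deduced that on $\Z^d$ with constant conductances $W$
there is only one, provided that $d\leq 2$ or that $W$ is small or large. We give
a short proof of both results, in which uniqueness comes from an entropy bound in
a finite box. It uses no recurrence or transience theorem, no local limit theorem
and no Martin boundary, and it holds for every $d$ and every $W$. In a separate
section, we shorten the construction of Gerard's family of representations on
trees.
\end{abstract}

\section{Introduction}

The subject of this paper is the random environment of the Vertex Reinforced Jump
Process (VRJP) on an infinite graph. A transient trajectory does not reveal its
environment, so one may ask whether the law of the process determines the law of
the environment.

Let $\G=(V,E)$ be a connected, locally finite, non-directed graph, with
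conductances $W_{i,j}=W_{j,i}$ that are positive when $i\sim j$ and zero
otherwise. The VRJP $(Y_s)_{s\geq0}$, first studied in \cite{DavVol}, starts from
a vertex $i_0$ and moves from $i$ to $j$ at rate $W_{i,j}L_j(s)$, where
$L_j(s)-1$ is the time it has spent at $j$ before $s$. We work in the time scale
of \cite{SabTar}:
\[Z_t=Y_{D^{-1}(t)},\qquad D(s)=\sum_{i\in V}(L_i(s)^2-1).\]

In \cite{SabTar}, Sabot and Tarrès proved that $Z$ is a mixture of Markov jump
processes when $\G$ is finite. In \cite{SabTarZen}, Sabot, Tarrès and Zeng wrote
the jump rates in terms of the Green function of a random Schrödinger operator
$H_\beta$. In \cite{SabZen}, Sabot and Zeng obtained a representation on infinite
graphs, which also involves an $H_\beta$-harmonic function $\psi$. On trees, Chen
and Zeng \cite{CheZen} gave another one, built from independent variables.

In \cite{Ger}, Gerard proved that each representation is given by the Green
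function of $H_\beta$ plus a harmonic function. He also built a family of
representations on trees, and proved uniqueness on $\Z^d$ in two regimes. For
$d\leq2$ or small $W$, his proof rests on recurrence theorems. For $d\geq 3$ and
large $W$, it shows that the conductances $W\psi(i)\psi(j)$ have a trivial Martin
boundary. This takes moment bounds on $\psi$ from the supersymmetric analysis of
\cite{DSZ}, the local limit theorem of \cite{ADS}, and heat kernel estimates. The
integrability of $\psi$ for other values of $W$ has since been studied in
\cite{Rap} and \cite{BLPS}. To our knowledge, uniqueness has remained open for
these values.

Our proof uses none of these tools and does not separate the regimes. We show
that on $\Z^d$ the jump rates of any representation are a fixed function of its
holding rates, whose law is known. The holding rates in a box determine the
environment there, up to its boundary values. An exact identity lets us replace
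these unknown values by $1$ in expectation. An entropy inequality then bounds
their total influence on the box by a quantity much smaller than its volume.

Several ingredients are borrowed. The density of trajectories was computed in
\cite{ST16}. It was used to identify the law of the holding rates in
\cite{SabTarZen} on finite graphs, and in \cite{Ger} on infinite graphs. The idea
of repeating a closed path is also from \cite{Ger}; we only go round twice.
Identity \eqref{eq:tilt} below extends the usual change of starting point on
finite graphs to arbitrary representations. Controlling harmonic functions by
entropy is a classical method, see \cite{KaiVer}, and \cite{BDKY} for random
environments. The comparison of boundary and volume is in the spirit of
\cite{BurKea}. What we add is to apply this method to the exit distributions of a
wired box, where only first moments are needed.

\section{Statement of the results}

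\subsection{Previous results}

The graph is infinite unless stated otherwise. For $\lambda\in\R_+^V$ with finite
support, set
\[A(\lambda)=\sum_{\{i,j\}\in E}W_{i,j}\Big(\sqrt{(1+\lambda_i)(1+\lambda_j)}-1\Big),
\qquad \Phi(\lambda)=e^{-A(\lambda)}\prod_{i\in V}\frac1{\sqrt{1+\lambda_i}}.\]
For $\beta\in\R^V$, let $(H_\beta g)(i)=2\beta_ig(i)-\sum_jW_{i,j}g(j)$. We call
$g$ harmonic on $U$ if $H_\beta g=0$ on $U$. Let $\calD$ be the set of $\beta$
such that the matrix $(H_\beta)_{U,U}$ is positive definite for every finite
$U\subset V$. For such $\beta$ and $U$, we denote by $\Gh_U$ the inverse of this
matrix, extended by $0$. We denote by $\psi_U$ the function that is harmonic on
$U$ and equal to $1$ elsewhere.

\begin{thm}[Proposition 1 and Theorem 1 in \cite{SabZen}]\label{thm:SZ}
There is a probability $\nu=\nu_V^W$ on $\calD$ with
$\E_\nu[e^{-\langle\lambda,\beta\rangle}]=\Phi(\lambda)$. If finite connected sets
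$V_n$ increase to $V$, then $\nu$-a.s.\ $\Gh_{V_n}$ and $\psi_{V_n}$ converge
pointwise to finite limits $\Gh>0$ and $\psi\geq0$. Moreover, $Z$ is a mixture of
Markov jump processes.
\end{thm}

The next result is needed only for trees.

\begin{thm}[Theorem 2 in \cite{SabTar}, Theorems 1 and 3 in \cite{SabTarZen}]\label{thm:finite}
Let $\G$ be finite, not necessarily connected.
\begin{itemize}
\item[(i)] The law $\nu_V^W$ with Laplace transform $\Phi$ has a density
proportional to $e^{-\sum_i\beta_i}(\det H_\beta)^{-1/2}$ on $\calD$.
\item[(ii)] Let $\G$ be connected, $\beta\sim\nu_V^W$, $G=H_\beta^{-1}$ and
$e^{u_i}=G(i_0,i)/G(i_0,i_0)$. Then $Z$ is the mixture of the Markov processes
with rates $\frac12W_{i,j}e^{u_j-u_i}$. The density of $(u_i)_{i\neq i_0}$ is
proportional to
\[e^{-\sum_{\{i,j\}\in E}W_{i,j}\cosh(u_i-u_j)}
\Big(\sum_\tau\prod_{(i,j)\in\tau}W_{i,j}e^{u_i-u_j}\Big)^{1/2},\]
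where $\tau$ runs over the spanning trees, oriented away from $i_0$.
\end{itemize}
\end{thm}

\subsection{The form of a representation}

Given nonnegative jump rates $r=(r_{i,j})_{i\sim j}$, let $P^r_{i_0}$ be the law
of the corresponding Markov process started at $i_0$. Its holding rates are
$\bt_i=\sum_{j\sim i}r_{i,j}$.

\begin{defi}
A representation of the VRJP started at $i_0$ is a probability $\calR(dr)$ such
that $Z$ has law $\int P^r_{i_0}\,\calR(dr)$.
\end{defi}

\begin{thm}[Theorem 2.3 in \cite{Ger}]\label{thm:form}
Let $r$ be distributed according to a representation, and let $\gamma$ be an
independent $\Gamma(1/2,1)$ variable. Then $\beta=\bt+\gamma\ind_{\{i_0\}}$ has
law $\nu$. Moreover, there is a random function $h\geq0$ with $H_\beta h=0$ such
that a.s., for all $i\sim j$,
\[r_{i,j}=\frac{W_{i,j}}2\,\frac{\Gh(i_0,j)+h(j)}{\Gh(i_0,i)+h(i)}.\]
\end{thm}

\subsection{Main results}

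\subsubsection{Uniqueness on $\Z^d$}

The following statement contains Theorem 2.4 of \cite{Ger} and removes its
restriction on $W$.

\begin{thm}\label{thm:zd}
For every $d\geq1$ and every $W>0$, the VRJP on $\Z^d$ with constant conductances
$W$, started at $0$, has exactly one representation.
\end{thm}

\subsubsection{The family of representations on trees}

Let $\G$ be an infinite tree with root $\phi$. We write $|x|$ for the depth of
$x$, $T_x$ for the set formed by $x$ and its descendants, and $x\wedge y$ for the
last common ancestor of $x$ and $y$. Let $D^\m=\{x:|x|=m\}$ and
$T^\n=\{x:|x|\leq n\}$.

Take $\beta\sim\nu$. For $n\geq|x|$, let $\chi_x^\n$ be harmonic on $T^\n$ and
equal to $\ind_{T_x}$ elsewhere. The nonnegative harmonic function $\psi$ is
either positive everywhere or identically zero. In the first case, let $(X_k)$
under $P^\psi_i$ be the walk started at $i$ with conductances
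$W_{j,l}\psi(j)\psi(l)$, and set
\[\chi_x(i)=\psi(i)\,P_i^\psi[X_k\in T_x\text{ for all large }k].\]
In the second case, set $\chi_x=0$. Let $C_m$ be the matrix on $D^\m$ with zero
diagonal and
\begin{equation}\label{eq:C}
C_m(x,y)=\frac{\chi_x(x\wedge y)\,\chi_y(x\wedge y)}{\Gh(x\wedge y,x\wedge y)}
\qquad(x\neq y).
\end{equation}
Given $\beta$, draw $\rho$ according to $\nu^{C_m}_{D^\m}$, and set
\begin{equation}\label{eq:Gm}
G_m(i,j)=\Gh(i,j)+\sum_{x,y\in D^\m}\chi_x(i)\,(2\rho-C_m)^{-1}(x,y)\,\chi_y(j).
\end{equation}
We denote by $\calR_m$ the law of the rates
$\frac12W_{i,j}G_m(i_0,j)/G_m(i_0,i)$.

\begin{thm}[Theorem 2.6 and Proposition 2.8 in \cite{Ger}]\label{thm:tree}
Fix any starting point $i_0$.
\begin{itemize}
\item[(i)] Almost surely, $\chi_x^\n\to\chi_x$ pointwise for all $x$.
\item[(ii)] Each $\calR_m$ is a representation.
\item[(iii)] As $m\to\infty$, $\calR_m$ converges weakly to the representation of
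\cite{CheZen}. In the latter, the variables
$2r_{i,j}/W_{i,j}=W_{i,j}/(2r_{j,i})$, for edges $(i,j)$ oriented away from
$i_0$, are independent inverse Gaussians with mean $1$ and shape $W_{i,j}$.
\item[(iv)] If the tree is regular of degree at least $3$, $W$ is constant and
$\psi>0$ a.s., then the $\calR_m$ are pairwise distinct.
\end{itemize}
\end{thm}

\subsection{Open questions}

Gerard asked whether the Martin boundary of the conductances $W\psi(i)\psi(j)$ on
$\Z^d$ is trivial throughout the transient phase, noting that uniqueness would
follow. We prove uniqueness without settling this question.

Our proof applies to any vertex transitive weighted graph with a sequence of
finite sets $U$ such that $|\partial U|\log|\partial U|=o(|U|)$. We do not know
whether $|\partial U|=o(|U|)$ is enough.

\subsection{Organisation of the paper}

Section \ref{s:pre} recalls two elementary formulas. Section \ref{s:arb} gives
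the identity satisfied by all representations, and Theorem \ref{thm:form}.
Theorem \ref{thm:zd} is proved in Section \ref{s:zd}. Section \ref{s:tree} deals
with trees and is not used elsewhere.

\section{Technical prerequisites}\label{s:pre}

\subsection{Density of a trajectory}

We include the proof of the following computation from \cite{ST16}.

\begin{lem}\label{lem:dens}
Let $\sigma=(\sigma_0,\dots,\sigma_n)$ be a path with $\sigma_0=i_0$, let
$s\in\R_+^{n+1}$, and set $\ell_i=\sum_{k:\sigma_k=i}s_k$. The probability that
$Z$ follows $\sigma$, with holding times in $ds_0,\dots,ds_{n-1}$, and then stays
at $\sigma_n$ for longer than $s_n$, is
\[\sqrt{1+\ell_{\sigma_n}}\;\Phi(\ell)\prod_{k=0}^{n-1}
\frac{W_{\sigma_k,\sigma_{k+1}}}2\,ds_k.\]
\end{lem}

\begin{proof}
Let $\ell_i(t)$ be the local times of $Z$. The time change gives
$L_i^2=1+\ell_i$, and $D'=2L_i$ while the process is at $i$. Hence $Z$ jumps from
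$i$ to $j$ at rate
\[\frac{W_{i,j}}2\sqrt{\frac{1+\ell_j(t)}{1+\ell_i(t)}}.\]
The sum of these rates over $j$ is $\frac{d}{dt}A(\ell(t))$, so the waiting
periods contribute $e^{-A(\ell)}$. The quantity
$\prod_{k\neq Z_t}(1+\ell_k(t))^{-1/2}$ starts from $1$ and is constant between
jumps. At a jump from $i$ to $j$, it is multiplied by the square root displayed
above. The product of these square roots is therefore
$\prod_{k\neq\sigma_n}(1+\ell_k)^{-1/2}$.
\end{proof}

\subsection{Green function and boundary values}

Let $\beta\in\calD$ and let $U\subset V$ be finite and nonempty. We write
$\partial U$ for the set of vertices outside $U$ that have a neighbour in $U$.
The matrix $(H_\beta)_{U,U}$ is positive definite with nonpositive off-diagonal
entries, so its inverse $\Gh_U$ has nonnegative entries. For $b\in\partial U$,
set
\[\chi_U(i,b)=\ind_{\{i=b\}}+\sum_{k\in U}\Gh_U(i,k)W_{k,b}\geq0.\]
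This function of $i$ is harmonic on $U$, and depends on $\beta$ only through
$\beta_U$. For any function $g$, multiplying
$(H_\beta g)_U=(H_\beta)_{U,U}\,g_U-W_{U,\partial U}\,g_{\partial U}$ by $\Gh_U$
gives
\begin{equation}\label{eq:green}
g(i)=\sum_{k\in U}\Gh_U(i,k)(H_\beta g)(k)+\sum_{b\in\partial U}\chi_U(i,b)g(b),
\qquad i\in U\cup\partial U,
\end{equation}
the case $i\in\partial U$ being trivial. In particular
$\psi_U=\sum_b\chi_U(\cdot,b)$ on $U\cup\partial U$. This function is positive,
since by harmonicity a zero in $U$ would spread from neighbour to neighbour up to
$\partial U$.

\section{Arbitrary representations: Proof of Theorem \ref{thm:form}}\label{s:arb}

Let $\calR$ be a representation, and let $\E$ denote the expectation under
$\calR$.

\begin{prop}\label{prop:key}
Almost surely, there is a function $f:V\to(0,\infty)$ with $f(i_0)=1$ and
$r_{i,j}=\frac12W_{i,j}f(j)/f(i)$ for all $i\sim j$. It satisfies $H_{\bt}f=0$,
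and $\bt\in\calD$. For all $j\in V$ and all $\lambda\in\R_+^V$ with finite
support,
\begin{equation}\label{eq:key}
\E\big[f(j)\,e^{-\langle\lambda,\bt\rangle}\big]=\sqrt{1+\lambda_j}\;\Phi(\lambda).
\end{equation}
\end{prop}

\begin{proof}
For a path $\sigma$ from $i_0$ to $j$, let
$t_\sigma=\prod_k 2r_{\sigma_k,\sigma_{k+1}}/W_{\sigma_k,\sigma_{k+1}}$. Under
$P^r_{i_0}$, the event of Lemma \ref{lem:dens} has probability
$e^{-\langle\ell,\bt\rangle}\prod_kr_{\sigma_k,\sigma_{k+1}}ds_k$. Therefore
\begin{equation}\label{eq:path}
\E\big[t_\sigma e^{-\langle\ell,\bt\rangle}\big]=\sqrt{1+\ell_j}\;\Phi(\ell)
\end{equation}
for almost every $s$. Every point of $\R_+^{n+1}$ is a coordinatewise decreasing
limit of such $s$. By monotone convergence, \eqref{eq:path} holds for every
$\ell\geq0$ supported on the vertices of $\sigma$.

Taking $\ell=0$ gives $\E[t_\sigma]=1$. If $\sigma$ is closed, we can go round it
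twice, which gives $\E[t_\sigma^2]=1$. Hence a.s.\ $t_\sigma=1$ for all closed
paths from $i_0$. In particular all rates are positive. Two paths from $i_0$ to
$j$ can be closed by the same return path, so $t_\sigma$ depends only on $j$, and
we call it $f(j)$. The formula for $r_{i,j}$ follows, and summing it over $j$
gives $H_{\bt}f=0$. To get \eqref{eq:key}, choose $\sigma$ passing through the
support of $\lambda$. Finally $\bt\in\calD$, because for $v\neq0$ with finite
support,
\[\langle fv,H_{\bt}(fv)\rangle=\sum_{\{i,j\}\in E}W_{i,j}f(i)f(j)(v_i-v_j)^2>0.
\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:form}]
The Laplace transform of $\gamma$ at $\lambda_{i_0}$ is
$(1+\lambda_{i_0})^{-1/2}$, so \eqref{eq:key} with $j=i_0$ shows that
$\beta\sim\nu$. The positive function $g=f/(2\gamma)$ satisfies
$H_\beta g=\ind_{\{i_0\}}$. By \eqref{eq:green}, $g\geq\Gh_{V_n}(i_0,\cdot)$ for
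all $n$, so that $h=g-\Gh(i_0,\cdot)\geq0$. For large $n$ we have
$H_\beta\Gh_{V_n}(i_0,\cdot)=\ind_{\{i_0\}}$ on $V_n$, and letting $n\to\infty$
gives $H_\beta h=0$. Since $r_{i,j}=\frac12W_{i,j}g(j)/g(i)$, the theorem
follows.
\end{proof}

\section{Uniqueness on $\Z^d$: Proof of Theorem \ref{thm:zd}}\label{s:zd}

A representation exists by Theorem \ref{thm:SZ}. Let $\calR$ be any of them. By
\eqref{eq:key} with $j=i_0$, the law of $\bt$ does not depend on $\calR$. It is
thus enough to recover $r$ from $\bt$ by a rule that does not depend on $\calR$.

For $\beta\in\calD$, $U$ finite and $i\in U\cup\partial U$, we define a
probability $\mu_i$ on $\partial U$ by
\[\mu_i(b)=\frac{\chi_U(i,b)}{\psi_U(i)}.\]
Writing $\|\cdot\|$ for the $\ell^1$ norm, we set, for $i\in U$,
\[\epsilon_U(i)=\E_\nu\Big[\sum_{j\sim i}W_{i,j}\,\psi_U(j)\,\|\mu_j-\mu_i\|\Big].\]
This number does not depend on $\calR$. A tilde on $\chi_U$, $\psi_U$ or $\mu_i$
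means that it is computed with the potential $\bt$.

\subsection{Removing the boundary values}

\begin{lem}\label{lem:comp}
For all $i\in U$, we have $\E_\nu[\psi_U(i)]=1$ and
\[\E\bigg[f(i)\sum_{j\sim i}\Big|2r_{i,j}-
W_{i,j}\frac{\tilde\psi_U(j)}{\tilde\psi_U(i)}\Big|\bigg]\leq\epsilon_U(i).\]
\end{lem}

\begin{proof}
Let $b\in\partial U$. For $\lambda$ supported on $U$, \eqref{eq:key} reads
$\E[f(b)e^{-\langle\lambda,\bt\rangle}]=\Phi(\lambda)$. Laplace transforms
determine measures, so for every measurable $F\geq0$,
\begin{equation}\label{eq:tilt}
\E\big[f(b)F(\bt_U)\big]=\E_\nu\big[F(\beta_U)\big].
\end{equation}
Since $H_{\bt}f=0$, formula \eqref{eq:green} gives
$f=\sum_b\tilde\chi_U(\cdot,b)f(b)$ on $U\cup\partial U$. Taking expectations, we
get $1=\E[f(i)]=\E_\nu[\psi_U(i)]$. The same formula gives, for $j\sim i$,
\[\Big|f(j)-f(i)\frac{\tilde\psi_U(j)}{\tilde\psi_U(i)}\Big|
\leq\sum_{b\in\partial U}f(b)\,\tilde\psi_U(j)\,
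\big|\tilde\mu_j(b)-\tilde\mu_i(b)\big|.\]
By \eqref{eq:tilt}, the right-hand side has expectation
$\E_\nu[\psi_U(j)\|\mu_j-\mu_i\|]$. We multiply by $W_{i,j}$, sum over $j$, and
use $W_{i,j}f(j)=2r_{i,j}f(i)$.
\end{proof}

\subsection{An entropy bound}

\begin{lem}\label{lem:ent}
Let $\beta\in\calD$ and $c_{i,j}=W_{i,j}\psi_U(i)\psi_U(j)$. Then
\[\sum_{i\in U}\sum_{j\sim i}c_{i,j}\|\mu_j-\mu_i\|^2
\leq2\log|\partial U|\sum_{i\in U,\,b\in\partial U}W_{i,b}\,\psi_U(i).\]
\end{lem}

\begin{proof}
Let $S_i=-\sum_b\mu_i(b)\log\mu_i(b)$, so that $S_i\leq\log|\partial U|$. For
$i\in U$, the harmonicity of $\chi_U(\cdot,b)$ and of $\psi_U$ gives
\[\sum_{j\sim i}c_{i,j}\,\mu_j(b)=2\beta_i\psi_U(i)\chi_U(i,b)
=\sum_{j\sim i}c_{i,j}\,\mu_i(b).\]
In particular $\mu_j\ll\mu_i$ for $j\sim i$. This identity, followed by Pinsker's
inequality, yields
\[\sum_{j\sim i}c_{i,j}(S_i-S_j)
=\sum_{j\sim i}c_{i,j}\sum_b\mu_j(b)\log\frac{\mu_j(b)}{\mu_i(b)}
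\geq\frac12\sum_{j\sim i}c_{i,j}\|\mu_j-\mu_i\|^2.\]
Now sum over $i\in U$. On the left, the terms with $j\in U$ cancel because $c$ is
symmetric. For $j\in\partial U$, we have $\psi_U(j)=1$, and $S_j=0$ because
$\mu_j$ is a Dirac mass.
\end{proof}

\subsection{Conclusion}

Let $U=\{1,\dots,n\}^d$. Its boundary has $2dn^{d-1}$ vertices, each with one
neighbour in $U$. For $i\in U$ we have
$\sum_jW_{i,j}\psi_U(j)/\psi_U(i)=2\beta_i$, and differentiating $\Phi$ at $0$
gives $\E_\nu[2\beta_i]=1+2dW$. By the Cauchy--Schwarz inequality,
Lemma~\ref{lem:ent} and $\E_\nu[\psi_U(i)]=1$,
\begin{align*}
\Big(\sum_{i\in U}\epsilon_U(i)\Big)^2
&\leq\E_\nu\Big[\sum_{i\in U}\sum_{j\sim i}W_{i,j}\frac{\psi_U(j)}{\psi_U(i)}\Big]\;
\E_\nu\Big[\sum_{i\in U}\sum_{j\sim i}c_{i,j}\|\mu_j-\mu_i\|^2\Big]\\
&\leq(1+2dW)\,n^d\cdot4dWn^{d-1}\log(2dn^{d-1})=o(n^{2d}).
\end{align*}
Hence $\min_{i\in U}\epsilon_U(i)\to0$ as $n\to\infty$.

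The law $\nu$ is translation invariant, since $\Phi$ is. For each $i\in\Z^d$, we
can therefore translate these boxes into boxes $U_n\ni i$ with
$\epsilon_{U_n}(i)\to0$. They are deterministic and do not depend on $\calR$.
Since $f(i)>0$ a.s., Lemma \ref{lem:comp} shows that for all $j\sim i$,
\[r_{i,j}=\lim_{n\to\infty}\frac W2\,
\frac{\tilde\psi_{U_n}(j)}{\tilde\psi_{U_n}(i)}\qquad\text{in probability.}\]
Each rate is thus a limit in probability of fixed functions of $\bt$. The law of
$\bt$ is the same for all representations, so the finite-dimensional
distributions of $r$ are also the same. \qed

\section{Representations on infinite trees: Proof of Theorem \ref{thm:tree}}\label{s:tree}

We write $\Gh^\n=\Gh_{T^\n}$ and $\psi^\n=\psi_{T^\n}$. The proof of (ii) is that
of \cite{Ger}, and so are the ideas of finding independent ratios on $T^\m$ in
(iii) and of comparing sibling branches in (iv). Formula \eqref{eq:green}
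replaces the sums over paths, and no tightness argument is needed.

\subsection{Convergence of $\chi_x^\n$: Proof of (i)}

For $x=\phi$, this is the convergence of $\psi^\n$. Otherwise, let $p$ be the
parent of $x$, and let $g=\ind_{T_x}\psi^\n$. On $T^\n$, the function $H_\beta g$
vanishes except at $x$ and $p$, where it equals $W_{p,x}\psi^\n(p)$ and
$-W_{p,x}\psi^\n(x)$. By \eqref{eq:green},
\[\chi_x^\n(i)=\ind_{T_x}(i)\psi^\n(i)+\Gh^\n(i,p)W_{p,x}\psi^\n(x)
-\Gh^\n(i,x)W_{x,p}\psi^\n(p).\]
This converges, and the limit is $0$ if $\psi=0$. If $\psi>0$, the transition
matrix $P$ of $(X_k)$ satisfies $I-P=(2\beta\psi)^{-1}H_\beta\,\psi$, where
$\beta$ and $\psi$ act by multiplication. We invert this on $T^\n$ and let
$n\to\infty$. The mean number of steps from $j$ to $l$ under $P_i^\psi$ is then
$\Gh(i,j)W_{j,l}\psi(l)/\psi(i)<\infty$. So $\lim_n\chi_x^\n(i)/\psi(i)$ is the
expectation of
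\[\ind_{T_x}(X_0)+\#\{\text{steps }p\to x\}-\#\{\text{steps }x\to p\}
=\lim_{k\to\infty}\ind_{T_x}(X_k).\]

\subsection{Limit of finite graphs: Proofs of (ii) and (iii)}

For $n\geq\max(m,|i_0|)$, let $\G_m^\n$ be obtained by contracting each set
$T_x\setminus T^\n$, $x\in D^\m$, to a vertex $\delta_x$, and adding parallel
conductances. If the set is empty, $\delta_x$ is isolated and plays no role. By
the formula for $\Phi$, the potential of $\G_m^\n$ has the same law on $T^\n$ as
$\beta$, so we take them equal there.

Write the Schur complement of the block $T^\n$ in the Schrödinger operator of
$\G_m^\n$ as $2\rho^\n-C^\n$, where $C^\n$ has zero diagonal. The determinant in
Theorem \ref{thm:finite} (i) factorises, so given $\beta$, the vector $\rho^\n$
has law $\nu_{D^\m}^{C^\n}$. By block inversion, the Green function of $\G_m^\n$
is given on $T^\n$ by \eqref{eq:Gm}, with $\Gh^\n,\chi^\n,\rho^\n,C^\n$ in place
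of $\Gh,\chi,\rho,C_m$.

Let $x\neq y$ in $D^\m$, and $z=x\wedge y$. Consider the component of
$T^\n\setminus\{z\}$ containing $x$. Both $\chi_y^\n$ and $\Gh^\n(\cdot,z)$ are
harmonic there, and vanish on its boundary except at $z$. By \eqref{eq:green}
they are proportional on this component together with $z$, whence
\[C^\n(x,y)=\sum_kW_{\delta_x,k}\,\chi_y^\n(k)
=\frac{\chi_y^\n(z)}{\Gh^\n(z,z)}\sum_kW_{\delta_x,k}\,\Gh^\n(k,z)
=\frac{\chi_x^\n(z)\chi_y^\n(z)}{\Gh^\n(z,z)}.\]
By (i), this tends to \eqref{eq:C}. Laplace transforms show that
$\rho^\n\to\rho$ in law given $\beta$. The Green function of $\G_m^\n$ therefore
converges to $G_m\geq\Gh>0$ in finite-dimensional distributions.

Consider the event that the process follows a given finite path, with holding
times exceeding given values. Its probability under $P^r_{i_0}$ is a bounded
continuous function of finitely many positive rates. Its probability for the VRJP
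is the same on $\G_m^\n$ and on $\G$ when $n$ is large. Such events determine the
law of the process, so (ii) follows from Theorem \ref{thm:finite} (ii) by letting
$n\to\infty$.

For (iii), let $m\geq|i_0|$. An edge $(i,j)$ of $T^\m$, oriented away from $i_0$,
is a bridge of $\G_m^\n$. It belongs to every spanning tree, with this
orientation. In Theorem \ref{thm:finite} (ii), take as variables the increments
$v=u_j-u_i$ along these edges, and the differences $u_k-u_x$ within the part of
the graph attached to each $x\in D^\m$. The density then contains a separate
factor $e^{-v/2-W_{i,j}\cosh v}$ for each bridge. This says that the variables
$e^v$ are independent inverse Gaussians with the stated parameters. Letting
$n\to\infty$, we see that $\calR_m$ coincides on the edges of $T^\m$ with the
announced limit.

\subsection{Distinct representations: Proof of (iv)}

Let $x\neq\phi$ have parent $p$, and apply \eqref{eq:green} to $U=T_x\cap T^\n$.
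There are nonnegative functions $F_x^\n$ and $\theta_x^\n$ of $\beta_{T_x}$ such
that
\[g(x)-F_x^\n g(p)=\kappa\,\theta_x^\n\]
whenever $g$ is harmonic on $U$ and equal to a constant $\kappa$ on
$T_x\setminus U$. Taking $g=\Gh^\n(p,\cdot)$ and then $g=\psi^\n$ shows that
$F_x^\n$ and $\theta_x^\n$ have limits $F_x$ and $\theta_x$. With
$J_xg=g(x)-F_xg(p)$, we obtain
\begin{equation}\label{eq:J}
J_x\Gh(k,\cdot)=0\quad(k\notin T_x),\qquad
J_x\chi_z=\ind_{\{x\in T_z\}}\theta_x\quad(|z|\leq|x|).
\end{equation}
By symmetry, all the $\theta_x$ have the same law. If they vanished a.s., then
$\psi=\chi_\phi$ would be a positive multiple of $\Gh(\phi,\cdot)$ on $T^{(1)}$.
This is impossible, since $H_\beta$ applied to these two functions gives $0$ and
$1$ at $\phi$. So $\theta_x>0$ with positive probability.

Let $m>m'$. Choose distinct siblings $x,y\in D^\m$ with $i_0\notin T_x\cup T_y$,
and consider the event
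\[\mathcal A=\{\theta_y\,J_xf=\theta_x\,J_yf\},\]
with $f$ as in Proposition \ref{prop:key}. For every $k$, the function
$G_k(i_0,\cdot)$ is harmonic away from $i_0$, so $\beta=\bt$ on $T_x\cup T_y$
under $\calR_k$. Thus $\mathcal A$ is an event on the rates, the same for all
$k$. Under $\calR_k$, the function $f$ is proportional to
\[\Gh(i_0,\cdot)+\sum_{z\in D^{(k)}}a_z\chi_z,\qquad\text{where }
a=(2\rho-C_k)^{-1}\big(\chi_z(i_0)\big)_z\geq0.\]
The vertices $x$ and $y$ have the same ancestor in $D^{(m')}$, so \eqref{eq:J}
gives $\calR_{m'}(\mathcal A)=1$.

Now take $k=m$. No edge joins $T_x$ to $T_y$, so the formula for $\Phi$ shows
that $\theta_x$ and $\theta_y$ are independent. Hence $\theta_x\theta_y>0$ with
positive probability. Fix such a $\beta$. By \eqref{eq:J}, $\mathcal A$ holds
only if $a_x=a_y$. The nonnegative harmonic function $\chi_y$ is not zero, so it
is positive, and $a_y\geq\chi_y(i_0)/(2\rho_y)>0$. On the other hand, Cramer's
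rule shows that $a_x\to0$ as $\rho_x\to\infty$. Thus $a_x-a_y$ is a nonzero
rational function of $\rho$. Since $\rho$ has a density, $a_x\neq a_y$ a.s., and
$\calR_m(\mathcal A)<1$. \qed

\end{document}
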